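\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Disc}[2]{\ensuremath{\mathtt{Disc}_{#1}[#2]}}

\begin{document}

\title{Smallest Tests for Quasirandom Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Towsner attached a notion of quasirandomness for $k$-uniform hypergraphs to each antichain $\I$ of subsets of a $k$-element set. He showed that, given the edge density, it is equivalent to having the expected number of copies of one hypergraph with $2^{|\I|}$ edges. We ask how small such a test hypergraph can be.

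When the members of $\I$ have equal size, we prove that $2^{|\I|}$ is exactly the minimum. In particular, testing weak quasirandomness in this way takes $2^k$ edges. When the sizes differ, the test can be exponentially smaller. For every partition with largest part of size $b$, the logarithm of the minimum is $k/b$ up to a factor polylogarithmic in $b$, and for partitions with two large parts $O(|\I|^3)$ edges suffice. We also show that the $\I$-adapted hypergraphs are the only ones whose expected counts follow from $\I$-quasirandomness.
\end{abstract}

\maketitle

\section{Introduction}

Graphs $G_n$ of growing order are called \emph{$p$-quasirandom} when each set $U$ of vertices spans $p\binom{|U|}{2}+o(|V(G_n)|^2)$ edges. Write $t_H(G)$ for the homomorphism density of $H$ in $G$, and $|H|$ for the number of edges of $H$. By a theorem of Chung, Graham, and Wilson \cite{CGW}, one count is enough to recognize this property: if the edge densities tend to $p$, then it is equivalent to $t_{C_4}(G_n)\rightarrow p^4$.

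For $k$-uniform hypergraphs there are many inequivalent notions of quasirandomness, and each needs its own replacement for $C_4$. Weak quasirandomness determines the counts of linear hypergraphs \cite{KNRS}, and Conlon, H\`an, Person, and Schacht \cite{CHPS} recognized it using a linear hypergraph with $2^k$ edges. Lenz and Mubayi \cite{LM1,LM2} treated a notion for each partition of $k$, using $2^m$ edges when there are $m$ parts. Towsner \cite{T} placed these results in a single family, indexed by the subset-free collections $\I$ of subsets of $[k]$. (The definitions are recalled in Section \ref{sec:subsetfree}.)

\begin{theorem}[Towsner {\cite[Theorem 1.1]{T}}]\label{thm:towsner}
For a sequence $\{G_n\}$ of $k$-uniform hypergraphs with edge density tending to $p$, these conditions are equivalent:
\begin{itemize}
\item the sequence is \Disc{p}{\I},
\item $t_H(G_n)\rightarrow p^{|H|}$ whenever $H$ is $\I$-adapted,
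\item $t_H(G_n)\rightarrow p^{|H|}$ for the hypergraph $H=M_k[\I]$, which has $2^{|\I|}$ edges.
\end{itemize}
\end{theorem}

Aigner-Horev, Conlon, H\`an, Person, and Schacht \cite{ACHPS} gave combinatorial proofs of Towsner's main equivalences, with the same hypergraph $M_k[\I]$. Conlon and Lee \cite{CL} put the corresponding norms in the wider setting of reflection groups.

Call $H$ a \emph{test} for \Disc{p}{\I} if it can take the place of $M_k[\I]$: among sequences with edge density tending to $p$, those with $t_H(G_n)\rightarrow p^{|H|}$ are exactly those which are \Disc{p}{\I}. Let $s_p(\I)$ be the least number of edges in a test. Theorem \ref{thm:towsner} gives $s_p(\I)\leq 2^{|\I|}$, and we know of no earlier improvement or matching lower bound.

\begin{theorem}\label{thm:main}
Let $0<p<1$, and let $\I$ be subset-free on $[k]$, with $m$ members, the largest of size $b$. Let $\rho$ be the least number of sets of size at most $b$ such that each member of $\I$ is contained in one of them.
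\begin{enumerate}
\item We have $s_p(\I)\geq\max\{2^{\rho},m+1\}$. If all members of $\I$ have the same size, then
\[s_p(\I)=2^{m}.\]
\item If $\I$ is a partition of $[k]$ and $\ell=2+\log_2\min\{b,m\}$, then, for an absolute constant $C$,
\[\frac kb\ \leq\ \log_2 s_p(\I)\ \leq\ C\left(\frac kb+\ell\right)\ell\log\ell.\]
\item If $\I$ is a partition into parts of sizes $k_1\geq\cdots\geq k_m$, and $k_2\geq k_3+\cdots+k_m$, then
\[s_p(\I)\leq 128m^3.\]
\end{enumerate}
The tests in (2) and (3) do not depend on $p$.
\end{theorem}

For example, with two parts of size $r$ and $r$ singletons, the $2^{r+2}$ edges in Theorem \ref{thm:towsner} can be replaced by $O(r^3)$. A single part of size $\Omega(k)$ already brings a partition down to quasipolynomially many edges. On the other hand, (1) shows that the hypergraph of \cite{CHPS} is a smallest test for weak quasirandomness, and that clique discrepancy, where $\I=\binom{[k]}{l}$, needs exactly $2^{\binom kl}$ edges.

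We make no assumption about the shape of a test. This is possible because the second condition of Theorem \ref{thm:towsner} has a converse.

\begin{theorem}\label{thm:converse}
Let $0<p<1$. If $H$ is not $\I$-adapted, then some \Disc{p}{\I} sequence has $\lim_n t_H(G_n)>p^{|H|}$.
\end{theorem}

For the lower bound we perturb a constant hypergraphon and examine the smallest subhypergraphs of $H$ that notice the perturbation. Conlon, Lee, and Sidorenko \cite{CLS} and Conlon, Lee, and Versteegen \cite{CLV} used this strategy to find hypergraphs violating Sidorenko's inequality. Our main step is to show that one of these subhypergraphs can be cut along a matching. Its smaller side notices a perturbation of one lower order, so the size doubles with each order.

For the upper bounds, recall that $M_k[\I]$ comes from one application of Cauchy--Schwarz for each member of $\I$. We combine Cauchy--Schwarz with the fact that an operator of non-zero trace is not nilpotent, which lets us separate many members of $\I$ at once. The resulting hypergraphs need not satisfy Sidorenko's inequality, and we correct this by adding further components.

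Sections \ref{sec:notation} and \ref{sec:subsetfree} contain the definitions, and Section \ref{sec:analytic} translates the problem to hypergraphons. Section \ref{sec:counting} proves Theorem \ref{thm:converse}. Section \ref{sec:networks} proves the statement about matching cuts, and Section \ref{sec:lower} deduces the lower bounds. The small tests are built in Section \ref{sec:upper}.

\section{Notation}\label{sec:notation}

Let $[k]=\{0,\ldots,k-1\}$, with $k\geq2$. Hypergraphs are finite and $k$-uniform, and in a sequence $\{G_n\}$ the number of vertices tends to infinity. By $F\subseteq H$ we mean a set of edges of $H$, regarded as a hypergraph whose vertex set $V(F)$ is the union of those edges. We write $H\sqcup H'$ for disjoint union and $nH$ for $n$ disjoint copies of $H$.

We regard the indicator $1_G$ of the edges of $G$ as a symmetric function on $V(G)^k$. Then $t_H(G)$ is the average of $\prod_{e\in H}1_G(x_e)$ over $x\in V(G)^{V(H)}$, and $t_H(f)$ is defined in the same way for other symmetric functions on $V(G)^k$. The average of $1_G$ is written $\delta(G)$.

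A \emph{$k$-partition} of $H$ is a map $\chi:V(H)\rightarrow[k]$ which is bijective on each edge. When $\chi$ is given, $e$ is an edge, and $S\subseteq[k]$, we put $e_S=e\cap\chi^{-1}(S)$.

\section{Subset-Free Sets}\label{sec:subsetfree}

Throughout, $0<p<1$, and $\I$ is a non-empty collection of non-empty proper subsets of $[k]$ which is \emph{subset-free}: no member contains another. We put $m=|\I|$ and $b=\max_{I\in\I}|I|$.

\begin{definition}
A sequence $\{G_n\}$ is \Disc{p}{\I} if
\[\sup\Big|\E_{x\in V(G_n)^k}\,(1_{G_n}(x)-p)\prod_{I\in\I}u_I(x_I)\Big|\rightarrow0,\]
where the supremum is over functions $u_I:V(G_n)^I\rightarrow[-1,1]$.
\end{definition}

This is the weighted form of Towsner's property, as in \cite{ACHPS}.

\begin{definition}
For a collection $\J$ of subsets of a $k$-element set $e$, write $\J\leq\I$ if some bijection $e\rightarrow[k]$ sends every member of $\J$ into a member of $\I$. The \emph{shadow} $\sh_F(e)$ of an edge $e$ of $F$ is the collection of its non-empty intersections with the other edges of $F$.

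A hypergraph is \emph{$\I$-adapted} if its edges can be deleted one at a time so that each, at the time of its deletion, has shadow $\leq\I$.
\end{definition}

Shadows only shrink when edges are deleted. So $H$ is $\I$-adapted exactly when every non-empty $F\subseteq H$ has an edge $e$ with $\sh_F(e)\leq\I$. In particular, two edges of an $\I$-adapted hypergraph share at most $b$ vertices.

The hypergraph $M_k[\I]$ is obtained from a single edge with a $k$-partition by doubling once for each $I\in\I$: take two copies of the current hypergraph and identify corresponding vertices in the classes indexed by $I$.

\begin{definition}
For $\J\subseteq\I$, let $\rho(\J)$ be the least number of subsets of $[k]$ of size at most $b$ such that each member of $\J$ is contained in one of them.
\end{definition}

Thus $\rho(\emptyset)=0$. If all members of $\I$ have size $b$, then $\rho(\I)=m$. If $\I$ is a partition, then $\rho(\I)\geq k/b$.

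\section{The Analytic Setting}\label{sec:analytic}

\subsection{Kernels}

Give every non-empty set $S$ of fewer than $k$ vertices a \emph{label} $\xi_S$. The labels are independent and uniform in $[0,1]$. The labels \emph{inside} a set $I$ are the $\xi_S$ with $S\subseteq I$.

\begin{definition}
A \emph{kernel} is a bounded measurable real function of the labels inside $[k]$. It is \emph{symmetric} if it is invariant under permutations of $[k]$. A \emph{hypergraphon} is a symmetric kernel with values in $[0,1]$.

If $f$ is symmetric, or if $H$ comes with a $k$-partition, we can evaluate $f$ at the labels inside an edge $e$ of $H$. We call the result $f(e)$ and set $t_H(f)=\E\prod_{e\in H}f(e)$.

Let $\mathcal B_{k,\I}$ be the $\sigma$-algebra generated by the labels inside members of $\I$, and put $f_\I=\E(f\mid\mathcal B_{k,\I})$.
\end{definition}

We identify functions that agree almost everywhere. Multiplying out gives
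\begin{equation}\label{eq:expand}
t_H(p+\epsilon f)=p^{|H|}+\sum_{\emptyset\neq F\subseteq H}p^{|H|-|F|}\epsilon^{|F|}\,t_F(f).
\end{equation}
If $f$ is symmetric, then $p+\epsilon f$ is a hypergraphon for all small $\epsilon>0$.

\subsection{Finite Consequences}

We write $G_n\rightarrow W$ if $t_H(G_n)\rightarrow t_H(W)$ for every $H$. We use two known results.

\begin{theorem}[Elek and Szegedy \cite{ES}; see also \cite{Z}]\label{thm:limits}
Every sequence of hypergraphs has a subsequence converging to a hypergraphon, and every hypergraphon is the limit of some sequence.
\end{theorem}

\begin{theorem}[\cite{T,ACHPS}]\label{thm:dev}
$\{G_n\}$ is \Disc{p}{\I} if and only if $t_{M_k[\I]}(1_{G_n}-p)\rightarrow0$.
\end{theorem}

\begin{cor}\label{cor:transfer}
If $G_n\rightarrow W$, then $\{G_n\}$ is \Disc{p}{\I} if and only if $W_\I=p$. A hypergraph $H$ is a test if and only if, for all hypergraphons $W$ with $\E W=p$,
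\[t_H(W)=p^{|H|}\quad\Longleftrightarrow\quad W_\I=p.\]
\end{cor}
\begin{proof}
Put $M=M_k[\I]$ and $f=W-p$. Expanding over subhypergraphs shows that $t_M(1_{G_n}-p)\rightarrow t_M(f)$. An edge of $M$ shares with other edges only labels inside members of $\I$, so $f_\I=0$ implies $t_M(f)=0$. Conversely, let each $u_I$ be a function of the labels inside $I$, with $|u_I|\leq1$. The usual application of Cauchy--Schwarz, once for each $I$, gives $|\E f\prod_Iu_I|^{2^m}\leq t_M(f)$. These products span a dense subspace of $L^2(\mathcal B_{k,\I})$, so $t_M(f)=0$ implies $f_\I=0$. Theorem \ref{thm:dev} now gives the first statement.

Each of the two properties in the definition of a test holds for a sequence exactly when it holds for all its convergent subsequences. So the second statement follows from Theorem \ref{thm:limits}.
\end{proof}

\section{Counting Subgraphs}\label{sec:counting}

Fix a function $g$ on $[0,1]$ equal to $2$ on a set of measure $1/3$ and to $-1$ elsewhere. Then $\E g=0$, and $\E g^j>0$ for all $j\geq2$. So a product of factors $g(\xi_S)$ has non-negative expectation, and the expectation is positive if no $S$ occurs exactly once. The following construction is related to those that separate the notions of quasirandomness in \cite{LM3,T}.

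\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let
\[f=\sum_{\J\not\leq\I}\ \prod_{S\in\J}g(\xi_S),\]
where $\J$ ranges over collections of non-empty proper subsets of $[k]$. This kernel is symmetric. Each $\J$ in the sum has a member contained in no member of $\I$, so $f_\I=0$. Also $t_F(f)\geq0$ for all $F$.

Since $H$ is not $\I$-adapted, it has a non-empty $F\subseteq H$ with $\sh_F(e)\not\leq\I$ for every $e\in F$. In the expansion of $t_F(f)$, consider the term which chooses $\sh_F(e)$ at each edge $e$. Every set in it occurs at least twice, since $e\cap e'$ lies in the shadows of both $e$ and $e'$. Hence $t_F(f)>0$, and \eqref{eq:expand} gives $t_H(p+\epsilon f)>p^{|H|}$. Take a sequence converging to $p+\epsilon f$ and apply Corollary \ref{cor:transfer}.
\end{proof}

The next lemma adapts the standard argument that a forcing graph satisfies Sidorenko's inequality.

\begin{lemma}\label{lem:minimum}
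If $H$ is a test, then $H$ is $\I$-adapted, and $t_H(W)\geq p^{|H|}$ for every hypergraphon $W$ with $\E W=p$.
\end{lemma}
\begin{proof}
The first assertion follows from Theorem \ref{thm:converse}. Take linearly independent functions $g_1,g_2$ with the same distribution as $g$, and put $W_i=p+\epsilon\sum_{j<k}g_i(\xi_{\{j\}})$. The functions $(W_i-p)_\I$ are linearly independent. In particular they are non-zero, so $t_H(W_i)\neq p^{|H|}$. All terms in \eqref{eq:expand} are non-negative here, so $t_H(W_i)>p^{|H|}$.

Suppose $\E W=p$ and $t_H(W)<p^{|H|}$. Choose $i$ so that $(W_i-p)_\I$ is not a multiple of $(W-p)_\I$. By continuity, some $W'$ strictly between $W$ and $W_i$ on the segment joining them has $t_H(W')=p^{|H|}$. But $\E W'=p$ and $W'_\I\neq p$, a contradiction.
\end{proof}

\section{Networks}\label{sec:networks}

In this section we have finitely many \emph{colors} and finitely many \emph{types}, and each type $\tau$ comes with a set of colors $\col(\tau)$. We call the vertices and edges of multigraphs \emph{nodes} and \emph{wires}, to distinguish them from those of hypergraphs.

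\begin{definition}
A \emph{network} is a non-empty finite loopless multigraph whose wires have colors and whose nodes have types. A node $v$ of type $\tau(v)$ must meet exactly one wire of each color in $\col(\tau(v))$, and no other wires. Isomorphisms preserve types and colors.

A \emph{matching cut} is a partition of the nodes into two non-empty sets such that each node has at most one neighbor on the other side. Several wires may join it to that neighbor.
\end{definition}

An automorphism of a connected network which fixes one node fixes its neighbors, and so is the identity.

Given a non-empty finite index set $X_c$ for each color $c$, a \emph{tensor of type $\tau$} is a real function on $\prod_{c\in\col(\tau)}X_c$. It is \emph{positive} if all its entries are. An \emph{assignment} $R$ on a network $\Gamma$ gives each node $v$ a tensor $R_v$ of type $\tau(v)$. Its value is
\[Z(\Gamma,R)=\sum_x\prod_vR_v(x|_v),\]
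where $x$ gives each wire of color $c$ an index in $X_c$, and $x|_v$ lists the indices on the wires at $v$. Taking tensor products node by node, with the product index sets, multiplies values. A \emph{system} $T$ consists of one tensor $T_\tau$ of each type, and so gives an assignment on every network.

\begin{theorem}\label{thm:cut}
Let $\Gamma_1,\ldots,\Gamma_r$ be connected networks, $r\geq1$, and let $a_i>0$. If $\sum_ia_iZ(\Gamma_i,T)\geq0$ for all index sets and all systems $T$, then some $\Gamma_i$ has a matching cut.
\end{theorem}

This is in the spirit of the positive graph conjecture of \cite{ACHLL}, where the idea of separating classes of vertices by weights also appears. It is well known that a reflection across a matching cut makes a tensor network non-negative; see for instance \cite{GJK}.

If $\phi:V(\Gamma')\rightarrow V(\Gamma)$ preserves types and $R$ is an assignment on $\Gamma$, let $R\circ\phi$ be the assignment $u\mapsto R_{\phi(u)}$ on $\Gamma'$. We call such a $\phi$ a \emph{fold} if, for each wire $uu'$, the nodes $\phi(u)$ and $\phi(u')$ are equal or joined by a wire of the same color. An injective fold between connected networks is an isomorphism, because its image is closed under taking neighbors.

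\begin{lemma}\label{lem:assemble}
Let $\Gamma_1,\ldots,\Gamma_r$ be networks and $a_i>0$. Suppose $R$ is a positive assignment on $\Gamma=\Gamma_1$ such that
\[Z(\Gamma_i,R\circ\phi)<Z(\Gamma,R)\]
for every fold $\phi:\Gamma_i\rightarrow\Gamma$ which is not an isomorphism. Then, for any node $w$ of $\Gamma$, there is a system $T$ with $\sum_ia_iZ(\Gamma_i,T)<0$ in which all tensors except possibly $T_{\tau(w)}$ are positive.
\end{lemma}
\begin{proof}
Let $R'$ be $R^{\otimes n}$ with the sign changed at $w$, and let $X_c$ be its index sets. Let $E$ be a non-empty finite set containing the wires of $\Gamma$. On the index sets $X_c\times E$, define
\[T_\tau\big((x_c,y_c)_c\big)=\sum_{v:\,\tau(v)=\tau}R'_v\big((x_c)_c\big)\prod_{c\in\col(\tau)}1[\,y_c\text{ is the wire of color $c$ at $v$}\,].\]
Expanding $Z(\Gamma_i,T)$ means choosing a node $\phi(u)$ of $\Gamma$ for each node $u$ of $\Gamma_i$. The indices $y$ can be chosen consistently exactly when $\phi$ is a fold, and then in only one way. Hence
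\[Z(\Gamma_i,T)=\sum_{\text{folds }\phi:\Gamma_i\rightarrow\Gamma}Z(\Gamma_i,R'\circ\phi).\]
Each isomorphism, including the identity of $\Gamma$, contributes $-Z(\Gamma,R)^n$. Every other fold contributes $o(Z(\Gamma,R)^n)$. So $\sum_ia_iZ(\Gamma_i,T)<0$ for large $n$. The tensors other than $T_{\tau(w)}$ are non-negative, and a small perturbation makes them positive.
\end{proof}

Call a map $V(\Gamma)\rightarrow V(\Gamma)$ \emph{orbital} if it sends every node into its own orbit under the automorphism group of $\Gamma$.

\begin{lemma}\label{lem:separate}
Let $\Gamma_1,\ldots,\Gamma_r$ be pairwise non-isomorphic networks. After renumbering, there is a positive assignment $R$ on $\Gamma=\Gamma_1$ such that every type-preserving $\phi:V(\Gamma_i)\rightarrow V(\Gamma)$ satisfies $Z(\Gamma_i,R\circ\phi)\leq Z(\Gamma,R)$, with equality exactly when $i=1$ and $\phi$ is orbital.
\end{lemma}
\begin{proof}
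When the index sets are large, a network is determined by its value as a polynomial in the entries of $T$. Indeed, the coefficients are non-negative, and a choice of distinct indices on all wires gives a monomial from which the network can be read off: its factors are the nodes, and two factors share an index exactly when a wire joins them.

Choose a generic positive $T$. Then the values $Z(\Gamma_i,T)$ are distinct, and we let $\Gamma=\Gamma_1$ have the largest. For each node $v$ define a tensor $\nabla_v$ by
\[\langle\nabla_v,U\rangle=\frac{Z(\Gamma,\ U\text{ at }v\text{ and }T\text{ elsewhere})}{Z(\Gamma,T)}.\]
Then $\langle\nabla_v,T_{\tau(v)}\rangle=1$, and $\nabla_v$ is constant on orbits. Suppose $u$ and $v$ have the same type but lie in different orbits. Giving a new type to $u$, or instead to $v$, produces non-isomorphic networks. These have different polynomials, so $\nabla_u\neq\nabla_v$ for generic $T$.

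Put $R_v=T_{\tau(v)}+\epsilon\big(\nabla_v-\frac12\|\nabla_v\|^2T_{\tau(v)}\big)$, with $\epsilon>0$ small. This is positive, and the strict inequalities for $i\neq1$ hold by continuity. If $i=1$ and $\phi$ is orbital, then $R\circ\phi=R$. For the remaining $\phi$ the strict inequality follows from
\[\frac{Z(\Gamma,R\circ\phi)}{Z(\Gamma,T)}=1+\frac\epsilon2\sum_u\big(\|\nabla_u\|^2-\|\nabla_u-\nabla_{\phi(u)}\|^2\big)+O(\epsilon^2).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cut}]
Suppose no $\Gamma_i$ has a matching cut. We find a system which makes the sum negative. Collecting terms, we may assume the $\Gamma_i$ are pairwise non-isomorphic. Take $\Gamma$ and $R$ from Lemma \ref{lem:separate}.

\emph{Step 1: each $\Gamma_i$ has at most two automorphisms.} We claim that every orbital fold $\phi$ of $\Gamma$ is an automorphism. This is clear if the automorphism group is trivial. Otherwise let $\sigma$ be its non-trivial element, and divide the nodes according to whether $\phi(u)=u$ or $\phi(u)=\sigma(u)$. Suppose a wire $uu'$ has $\phi(u)=u$ and $\phi(u')=\sigma(u')$. Since $\phi$ is a fold, $\sigma(u')$ is $u$ or $u'$. But $\sigma$ has no fixed node, so $u'=\sigma(u)$. If both sides were non-empty they would therefore form a matching cut. This proves the claim.

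Lemma \ref{lem:assemble} now gives the required system. Note that if some type occurs in every $\Gamma_i$, the tensors of all other types can be taken positive.

\emph{Step 2: the general case.} It remains to deal with orbital maps which are not injective. Fix a node $v$ of $\Gamma$ whose orbit $O$ has at least two elements. (If there is none, $R$ already satisfies the hypothesis of Lemma \ref{lem:assemble}.) Introduce a new type with the same colors as $\tau(v)$. For $P\in\binom O2$, let $\Gamma_P$ be $\Gamma$ with both nodes of $P$ given the new type. It is connected and has no matching cut. It has at most two automorphisms, since they act freely on $P$.

For a positive system $S$ on the old types, with any index sets, and an arbitrary tensor $U$ of the new type, let
\[\beta_P(S,U)=\frac{Z(\Gamma_P,(S,U))}{Z(\Gamma,S)}.\]
By Step 1, for every non-zero vector $(a_P)$ with non-negative entries, some $(S,U)$ has $\sum_Pa_P\beta_P(S,U)<0$. By the separating hyperplane theorem, the convex hull of the vectors $(\beta_P(S,U))_P$ must meet the open negative orthant. Positive coefficients can be absorbed by rescaling $U$. So there are finitely many pairs $(S^j,U^j)$ with
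\begin{equation}\label{eq:negative}
\sum_j\beta_P(S^j,U^j)<0\qquad\text{for all }P\in\tbinom O2.
\end{equation}

Let $h_j$ be the value of $\Gamma$ with $U^j$ at one node of $O$ and $S^j$ elsewhere, divided by $Z(\Gamma,S^j)$. This does not depend on the node chosen. Let $Q^{v,j}$ be the assignment which is $(S^j_{\tau(v)}+\epsilon U^j)/(1+\epsilon h_j)$ at $v$ and agrees with $S^j$ elsewhere. It is positive for small $\epsilon$. If $\phi$ is orbital, then $N=\phi^{-1}(v)$ is a subset of $O$, and
\begin{align*}
\frac{Z(\Gamma,Q^{v,j}\circ\phi)}{Z(\Gamma,S^j)}
&=\frac{1+\epsilon|N|h_j+\epsilon^2\sum_{P\in\binom N2}\beta_P(S^j,U^j)+O(\epsilon^3)}{(1+\epsilon h_j)^{|N|}}\\
&=1+\epsilon^2\sum_{P\in\binom N2}\big(\beta_P(S^j,U^j)-h_j^2\big)+O(\epsilon^3).
\end{align*}
When $|N|\leq1$ the ratio is exactly $1$.

Let $Q$ be the tensor product of the $Q^{v,j}$ over all such $v$ and all $j$. By \eqref{eq:negative}, for small $\epsilon>0$ every non-injective orbital $\phi$ has $Z(\Gamma,Q\circ\phi)<Z(\Gamma,Q)$. These maps give equality in Lemma \ref{lem:separate}, and every other fold which is not an isomorphism gives strict inequality there. So for large $n$ the assignment $R^{\otimes n}\otimes Q$ satisfies the hypothesis of Lemma \ref{lem:assemble}.
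\end{proof}

\section{Lower Bounds}\label{sec:lower}

We now take the colors to be the members of $\I$ and the types to be the subcollections $\J\subseteq\I$, with $\col(\J)=\J$.

\begin{definition}
A \emph{network in $H$} consists of a non-empty $F\subseteq H$, a $k$-partition $\chi$ of $F$, and a network $\Gamma$ whose nodes are the edges of $F$, such that $e_I=e'_I$ whenever a wire of color $I$ joins $e$ and $e'$. Its \emph{level} is the minimum of $\rho(\J)$ over the types $\J$ of its nodes.
\end{definition}

\begin{lemma}\label{lem:realize}
Given $H$ and a system $T$ with $T_\emptyset=0$, there is a symmetric kernel $f$ with $\E f=0$ such that, for every non-empty $F\subseteq H$,
\[t_F(f)=k^{-|V(F)|}\sum_{(\chi,\Gamma)}Z(\Gamma,T).\]
The sum is over the networks in $H$ with node set $F$.
\end{lemma}
\begin{proof}
By Gauss--Hermite quadrature, there is a finitely supported distribution whose moments up to order $\max\{|H|,2\}$ are those of a standard Gaussian. From each label $\xi_S$ generate independent variables $\gamma_{I,x}(S)$ with this distribution, one for each $I\in\I$ and $x\in X_I$. From the label of each vertex $v$ also generate a uniform $\chi(v)\in[k]$, independent of these. Set $f(e)=0$ unless $\chi$ is bijective on $e$, and in that case set
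\[f(e)=\sum_{\J\subseteq\I}\ \sum_{(x_I)_{I\in\J}}T_\J\big((x_I)_I\big)\prod_{I\in\J}\gamma_{I,x_I}(e_I).\]
This is a symmetric kernel of mean zero.

Condition on $\chi$ and expand $\prod_{e\in F}f(e)$. No variable occurs more than $|H|$ times in a term, so we may compute as if the variables were Gaussian. By Wick's formula, the expectation of a product of them is the number of ways of matching its factors into pairs of identical variables. Two factors can be paired only if they come from distinct edges $e,e'$, with the same $I$, the same index, and $e_I=e'_I$. So a choice of types and a pairing is a network $\Gamma$, and summing over the indices gives $Z(\Gamma,T)$.
\end{proof}

\begin{lemma}\label{lem:doubling}
Suppose any two edges of $H$ share at most $b$ vertices, and $t_H(W)\geq p^{|H|}$ for all hypergraphons $W$ with $\E W=p$. Then every network in $H$ of level at least $d$ has at least $2^d$ nodes.
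\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $d\geq1$, suppose there are networks in $H$ of level at least $d$, and let $n$ be their least number of nodes. List those with $n$ nodes as $(F_i,\chi_i,\Gamma_i)$. Each $\Gamma_i$ is connected, since a component would be a smaller example.

Let $T$ be any system. Setting $T_\J=0$ whenever $\rho(\J)<d$ leaves each $Z(\Gamma_i,T)$ unchanged and makes networks of smaller level vanish. With $f$ from Lemma \ref{lem:realize}, equation \eqref{eq:expand} becomes
\[t_H(p+\epsilon f)=p^{|H|}+\epsilon^np^{|H|-n}\sum_ik^{-|V(F_i)|}Z(\Gamma_i,T)+O(\epsilon^{n+1}).\]
So the sum is non-negative for every $T$. By Theorem \ref{thm:cut}, some $\Gamma_i$ has a matching cut.

Keep the smaller side of the cut and the wires inside it. This is a network in $H$ with at most $n/2$ nodes. All wires lost at a node $e$ led to a single node $e'$, so their colors are subsets of $\chi_i(e\cap e')$, which has size at most $b$. The level has therefore dropped by at most one, and $n/2\geq2^{d-1}$ by induction.
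\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $H$ be a test. We first show that there is a network in $H$ all of whose nodes have type $\I$. Take one-point index sets, $T_\I=1$, and $T_\J=0$ for $\J\neq\I$, and let $f$ be the kernel constructed in Lemma \ref{lem:realize}. The $\mathcal B_{k,\I}$-measurable function
\[u=1\big[\chi(j)=j\text{ for all }j\in\textstyle\bigcup\I\big]\displaystyle\prod_{I\in\I}\gamma_I(I)\]
has $\E fu>0$, so $f_\I\neq0$. If there were no such network, we would have $t_H(p+\epsilon f)=p^{|H|}$, contrary to Corollary \ref{cor:transfer}.

Let $F$ be the node set of this network. Its level is $\rho(\I)$, so $|F|\geq2^{\rho(\I)}$ by Lemmas \ref{lem:minimum} and \ref{lem:doubling}. When the members of $\I$ have equal size this is $2^m$, which $M_k[\I]$ attains.

Since $H$ is $\I$-adapted, some $e\in F$ has $\sh_F(e)\leq\I$. Identify $e$ with $[k]$ using $\chi$. The wires at $e$ show that the downward closure of $\sh_F(e)$ contains that of $\I$, and $\sh_F(e)\leq\I$ shows that it has no more elements. So the maximal members of $\sh_F(e)$ are exactly the members of $\I$. Thus $e$ meets at least $m$ other edges, and $|H|\geq m+1$.
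\end{proof}

When $\I$ consists of the singletons, the kernels used in Lemma \ref{lem:doubling} depend only on the labels of vertices. The rows and columns of a $k\times k$ grid, with a Latin square as $k$-partition, form a network of level $k$ with $2k$ nodes. So the grid hypergraph violates Sidorenko's inequality for every $k\geq3$. For odd $k$ this was proved in \cite{CLS}.

\section{Small Tests}\label{sec:upper}

In this section $\I$ is a partition of $[k]$, and $B$ is a part of size $b$. The lower bound in Theorem \ref{thm:main}(2) follows from (1), so it remains to construct tests.

\subsection{Diagrams}

\begin{definition}
A \emph{diagram} on a finite set of colors is a non-empty finite loopless multigraph with colored wires, in which no node meets two wires of one color. A pair $(v,c)$ such that the node $v$ meets no wire of color $c$ is a \emph{free leg}. The \emph{double} of a diagram along a set of free legs consists of two copies of it, with a new wire joining each of these legs to its copy.
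\end{definition}

Let $A$ be a diagram, let $\Omega_c$ be a probability space for each color, and let $f$ be a bounded function on $\prod_c\Omega_c$. Put an independent variable on each wire and free leg, multiply the values of $f$ at all the nodes, and integrate over the wires. We write $A(f)$ for the resulting function of the free legs. We call $A$ \emph{faithful} if, for all choices of spaces, $f\neq0$ implies $A(f)\neq0$. By Fubini's theorem, a non-empty induced subdiagram of a faithful diagram is faithful.

To \emph{cap} a variable is to multiply by a bounded function of it and integrate it out. Since products of functions of one variable span a dense subspace, any prescribed variables of a non-zero function can be capped so that it stays non-zero.

A diagram $A$ on the colors $\I\setminus\{B\}$ defines a hypergraph with a $k$-partition, which we also call $A$. Take a disjoint edge for each node, and identify $e_I$ with $e'_I$ whenever a wire of color $I$ joins $e$ to $e'$. The sets $e_B$ remain disjoint. Let $A^*$ consist of two copies of this hypergraph, identified along all the sets $e_B$.

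\begin{lemma}\label{lem:criterion}
Let $A$ be a diagram on $\I\setminus\{B\}$ and let $D$ be a hypergraph. Suppose that:
\begin{enumerate}
\item[(a)] $A^*$ and $D$ are $\I$-adapted;
\item[(b)] $t_A(f)\neq0$ for every kernel $f$ which does not depend on labels of sets meeting $B$ and has $f_\I\neq0$;
\item[(c)] $t_A(G)\,t_D(G)\geq\delta(G)^{|A|+|D|}$ for every hypergraph $G$.
\end{enumerate}
Then $H=A^*\sqcup2D$, which has $2(|A|+|D|)$ edges, is a test for every $p$.
\end{lemma}
\begin{proof}
By (a) and Theorem \ref{thm:towsner}, \Disc{p}{\I} sequences have the expected count of $H$. Conversely, let $W$ be a hypergraphon with $\E W=p$ and $t_H(W)=p^{|H|}$. Passing to the limit in (c) gives
\[t_{A^*}(W)\,t_D(W)^2=p^{|H|}\leq t_A(W)^2\,t_D(W)^2,\]
so $t_{A^*}(W)\leq t_A(W)^2$. Let $z_e$ be the tuple of labels inside $e_B$, and let $\Phi$ be the conditional expectation of $\prod_{e\in A}W(e)$ given all the $z_e$. Then $t_A(W)=\E\Phi$ and $t_{A^*}(W)=\E\Phi^2$. Hence $\Phi$ is constant.

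Let $u$ be a bounded function of the labels inside $B$ with $\E u=0$. Let $f$ be $Wu$ with all labels of sets meeting $B$ integrated out. In $A$, each such label belongs to only one edge, so
\[t_A(f)=\E\Big(\Phi\prod_eu(z_e)\Big)=0.\]
By (b), $f_\I=0$. That is, for all bounded functions $u_I$ of the labels inside $I$,
\begin{equation}\label{eq:orthogonal}
\E\Big(Wu\prod_{I\neq B}u_I\Big)=0.
\end{equation}

To prove $W_\I=p$, it suffices to show that $\E(W\prod_{I\in\J}u_I)=0$ when $\J\subseteq\I$ is non-empty and every $u_I$ has mean zero. If $B\in\J$, this is a case of \eqref{eq:orthogonal}. Otherwise choose $I\in\J$, and apply a permutation of $[k]$ which exchanges $I$ with a subset of $B$ and fixes everything else. Since $W$ is symmetric, we are again in a case of \eqref{eq:orthogonal}.
\end{proof}

\subsection{Traces and Entropy}

We obtain condition (b) from the following lemma.

\begin{lemma}\label{lem:trace}
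Let $X(\alpha,\beta)$ and $X'(\alpha,\beta)$ be bounded functions on a product of two probability spaces, with $\E XX'\neq0$. For $L\geq1$, integrate
\[\prod_{h=0}^{L-1}X'(\alpha_h,\beta_h)\,X(\alpha_h,\beta_{h+1})\]
over all variables except $\beta_0$ and $\beta_L$. The resulting function is non-zero.
\end{lemma}
\begin{proof}
Let $M$ be the integral operator with kernel $\E_\alpha X'(\alpha,\beta)X(\alpha,\beta')$. It is a product of two Hilbert--Schmidt operators, so it is of trace class, with trace $\E XX'$. The function in question is the kernel of $M^L$. If $M^L=0$, take an orthonormal basis adapted to the chain $\ker M\subseteq\cdots\subseteq\ker M^L$. All diagonal entries of $M$ vanish in this basis, so its trace is zero, a contradiction.
\end{proof}

For (c) we glue probability distributions, as in the entropy approach to Sidorenko's conjecture \cite{S,CKLL}. Let $\nu$ be a distribution on a finite product of finite sets, with density $\varphi$ relative to the uniform measure, and put $\KL(\nu)=\E\,\varphi\log\varphi$. This is non-negative and does not increase on passing to a marginal. Suppose two distributions $\nu_1,\nu_2$ have the same marginal $\nu_0$ on their common variables. We \emph{glue} them by making their remaining variables conditionally independent given the common ones. The result $\nu$ has both as marginals, and
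\begin{equation}\label{eq:glue}
\KL(\nu)=\KL(\nu_1)+\KL(\nu_2)-\KL(\nu_0)\leq\KL(\nu_1)+\KL(\nu_2).
\end{equation}

\begin{lemma}\label{lem:entropy}
Let $U\geq0$ be a function on a finite product of finite sets, with $\E U>0$, and let $\mu$ have density $U/\E U$. Let $x_1,\ldots,x_N$ be tuples of arguments for $U$, each consisting of distinct variables from some finite list. Suppose that under a distribution $\nu$ on all the variables each $x_i$ has distribution $\mu$, and $\KL(\nu)\leq K\cdot\KL(\mu)$ with $K\geq0$. Then, with expectations over the uniform measure,
\[\E\Big(\prod_iU(x_i)\Big)\cdot(\E U^2)^K\geq(\E U)^{N+2K}.\]
\end{lemma}
\begin{proof}
By homogeneity assume $\E U=1$. Jensen's inequality gives $0\leq\KL(\mu)\leq\log\E U^2$, and also
\[\log\E\prod_iU(x_i)\geq\sum_i\E_\nu\log U(x_i)-\KL(\nu)\geq(N-K)\KL(\mu).\]
The last expression is at least $-K\log\E U^2$.
\end{proof}

When $\E U=0$, the inequalities we draw from this lemma are trivial.

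\subsection{Arbitrary Partitions}

We write $|Q|$ for the number of nodes of a diagram $Q$.

\begin{lemma}\label{lem:block}
Let $d\geq0$, $\lambda=2^d$, and $K=(2d+2)^d$. There is a faithful diagram $Q$ on $\lambda$ colors, without parallel wires, in which each node meets at least $\lambda/6$ wires and $|Q|\leq2K$. Moreover, for all $U\geq0$ on a product of $\lambda$ finite sets,
\[\E\,Q(U)\cdot(\E U^2)^K\geq(\E U)^{|Q|+2K}.\]
\end{lemma}
\begin{proof}
Use the colors $a\in\{0,1\}^d$, and put $L=d+1$. For $0\leq j\leq d$, let $\Lambda_j$ have a white node and a black node for each $x\in[L]^j$. A wire of color $a$ joins the white node $x$ to the black node $x+(a_1,\ldots,a_j)$, whenever the latter exists.

So $\Lambda_0$ consists of two nodes joined in all colors. To get $\Lambda_{j+1}$, take $L$ layers, each a copy of $\Lambda_j$, and move the black end of every wire with $a_{j+1}=1$ up by one layer. This leaves new free legs at the top and at the bottom.

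If $f\neq0$, then $\Lambda_0(f)=\E f^2>0$. Suppose $\Lambda_j(f)\neq0$, and cap its free legs to get a non-zero number. This number is $\E XX'$, where $X$ is the product over the capped white nodes and $X'$ is the product over the capped black nodes. Let $\alpha$ list the wires with $a_{j+1}=0$, and $\beta$ those with $a_{j+1}=1$. The function in Lemma \ref{lem:trace} is $\Lambda_{j+1}(f)$ with some legs capped. So $\Lambda_{j+1}(f)\neq0$, and by induction $\Lambda_d$ is faithful.

There are no parallel wires in $\Lambda_d$. It has $2L^d\leq2K$ nodes and at least $\lambda(L-1)^d\geq\lambda L^d/3$ wires (reading $0^0$ as $1$). So repeatedly deleting nodes of degree less than $\lambda/6$ leaves a non-empty induced subdiagram, which we take as $Q$.

Let $\mu$ have density $U/\E U$. We construct distributions $\nu_j$ on the wires and free legs of $\Lambda_j$, with marginal $\mu$ at each node and $\KL(\nu_j)\leq(2L)^j\KL(\mu)$. Start with $\nu_0=\mu$. Divide the nodes of $\Lambda_{j+1}$ into $2L$ groups: the black nodes of layer $0$, the white nodes of layer $0$, the black nodes of layer $1$, and so on. Give the variables at each group the corresponding marginal of $\nu_j$. Consecutive groups share a copy of $\alpha$ or of $\beta$, on which their marginals agree, and other pairs of groups share nothing. Glue in order and apply \eqref{eq:glue}. Finally, restrict $\nu_d$ to $Q$ and apply Lemma \ref{lem:entropy}.
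\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We maintain a faithful diagram $A$ on $\I\setminus\{B\}$ without parallel wires, and an $\I$-adapted $D$ satisfying (c). Initially $A$ is a single node and $D$ is empty. The aim is to remove all the free legs.

Let $\lambda=2^d$, with $Q$ and $K$ as in Lemma \ref{lem:block}. Call a free leg \emph{$\lambda$-small} if its color has size at most $b/\lambda$. If some node has at least $\lambda$ such legs, we may perform the following \emph{$\lambda$-round}. At every such node, select exactly $\lambda$ of its $\lambda$-small legs and index them by the colors of $Q$. Take a copy of $A$ for each node of $Q$. For each wire $qq'$ of $Q$, of color $a$, join every leg with index $a$ in copy $q$ to the same leg in copy $q'$. Call the result $A'$. Let $C$ be the double of $A$ along the selected legs, and put
\[D'=KC\sqcup(|Q|+2K)D.\]

Neither $A$ nor $Q$ has parallel wires, so $A'$ has none. Given $f\neq0$, cap the unselected legs of $A(f)$ to get a non-zero function $U$. Regard it as a function of $\lambda$ variables, by grouping legs with the same index. Then $Q(U)$ is non-zero, and it is a capping of $A'(f)$. So $A'$ is faithful.

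The shadow of an edge of $C$ consists of some parts other than $B$, and possibly one further set $S$, the union of the selected colors at that edge. Here $|S|\leq b$, and $S$ is disjoint from those parts and from $B$. Exchanging $S$ with a subset of $B$ shows that this shadow is $\leq\I$. So $C$ and $D'$ are $\I$-adapted.

Given $G$, let $U$ be the average of $\prod_{e\in A}1_G(x_e)$ over the vertices outside the selected legs, with its variables grouped as before. Then $\E U=t_A(G)$, $\E U^2=t_C(G)$, and $\E\,Q(U)=t_{A'}(G)$. By Lemma \ref{lem:block},
\[t_{A'}(G)\,t_{D'}(G)\geq\big(t_A(G)\,t_D(G)\big)^{|Q|+2K}.\]
Since $|A'|+|D'|=(|Q|+2K)(|A|+|D|)$, condition (c) is preserved. The round multiplies $|A|+|D|$ by at most $4K$.

It remains to count rounds. Let $J=\lfloor\log_2\min\{b,m\}\rfloor+1\leq\ell$. No $2^J$-round is possible, since $2^J>b$ or $2^J>m$. For $\lambda=2^{J-1},\ldots,2,1$ in turn, perform $\lambda$-rounds for as long as possible. Let $m_\lambda$ be the number of parts with size in $(b/(2\lambda),b/\lambda]$. When the $\lambda$-rounds begin, no $2\lambda$-round is possible, so each node has at most $2\lambda+m_\lambda$ legs that are $\lambda$-small. If a node takes part in a round, each of its copies has at least $\lambda/6$ fewer such legs. If it does not, its copies take part in no later $\lambda$-round. So there are at most $12+6m_\lambda/\lambda$ rounds with this value of $\lambda$. Since $\sum_\lambda m_\lambda/\lambda\leq2k/b$, there are at most $12(J+k/b)$ rounds in all.

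At the end $A$ has no free legs. Since it has no parallel wires, the shadows in $A^*$ consist of parts, which gives (a). For the same reason, edges of $A$ share only labels inside parts. So $t_A(f)=A(f_\I)$ for the kernels in (b), and (b) holds by faithfulness. Lemma \ref{lem:criterion} gives a test with at most
\[2\big(4(2J)^{J-1}\big)^{12(J+k/b)}\]
edges, as required.
\end{proof}

\subsection{Two Large Parts}

With a second large part we can keep many parallel wires, provided the edges can be deleted in a suitable order. Halving the remaining multiplicities then costs only a constant factor.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
If $m=2$, use $M_k[\I]$. Otherwise let $B'\neq B$ be a part of size $k_2$, and let $Y$ be the union of the other $r=m-2$ parts, which we call small. So $|Y|\leq|B'|\leq|B|$.

We build diagrams $A_j$ on $\I\setminus\{B\}$, with $4^{j+1}$ nodes and no free legs. Nodes are white or black, and every wire joins a white node to a black node. A pair of nodes joined in color $B'$ is a \emph{gate}. Each wire of a small color is designated \emph{light} or \emph{heavy}. We maintain these properties:
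\begin{enumerate}
\item[(i)] two parallel wires are both light or both heavy;
\item[(ii)] at most $\lceil r/2^j\rceil$ light wires join any two nodes;
\item[(iii)] the gates are linearly ordered, and the white end of each heavy wire lies in an earlier gate than its black end;
\item[(iv)] the gates form two classes, and each light wire has its white end in the first class and its black end in the second.
\end{enumerate}
The diagram $A_0$ has two gates. The white node of the earlier gate is joined to the black node of the later gate by $r$ heavy wires. The other two nodes are joined by $r$ light wires.

Given $A_j$, form a set $R$ by taking half, rounded down, of each class of parallel light wires. Let $P$ consist of two layers, $0$ and $1$, each a copy of $A_j$ without the wires in $R$. For each wire in $R$, add to $P$ a light wire of that color from its white end in layer $0$ to its black end in layer $1$. The free legs of $P$ are at black nodes of layer $0$ and white nodes of layer $1$. Let $A_{j+1}$ be the double of $P$ along all of them, with the new wires heavy. In the second copy of $P$, whose layers we call $0'$ and $1'$, exchange white with black, and exchange the two classes of gates.

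Properties (i), (ii), and (iv) are immediate. For (iii), put the layers in the order $0',0,1,1'$, using the old order within $0$ and $1$ and its reverse within $0'$ and $1'$. The new heavy wires go from white nodes of $0'$ to black nodes of $0$, and from white nodes of $1$ to black nodes of $1'$.

Let $n=\lceil\log_2r\rceil$, $A=A_n$, and $D=8^nA_0$. No light wire of $A$ is parallel to another wire. We check the conditions of Lemma \ref{lem:criterion}.

\emph{Condition (a).} The edges of $A_0$ have shadow $\{B',Y\}$, and $Y$ can be exchanged with a subset of $B$. So $D$ is $\I$-adapted. In $A^*$, delete one copy of $A$ and then the other. Go through the gates of each copy in order, deleting the black node first. When a black node is deleted, its heavy neighbors are already gone, so its shadow consists of parts. The shadow of its white partner then contains only subsets of $Y$ and possibly $B$, and $Y$ can be exchanged with a subset of $B'$.

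\emph{Condition (b).} Let $f$ be as in (b). Define $\zeta_j$ to be the expectation of the product of one copy of $f$ for each node of $A_j$, with labels shared as follows. Nodes joined by heavy wires share all labels inside the union of the colors of those wires. The ends of any other wire share the labels inside its color. All remaining labels are independent. Then $\zeta_n=t_A(f)$, and we show that every $\zeta_j$ is positive.

Write $f_\I=w(z,x)$, where $z$ lists the labels inside $B'$ and $x$ lists those inside the individual small parts. We have $\zeta_0=\E\Phi^2$, where $\Phi$ is the product over one gate, integrated over all labels it does not share with the other gate. A conditional expectation of $\Phi$ is $\E_zw(z,x)w(z,y)$. This is the kernel of $M^*M$ for a non-zero operator $M$, so $\zeta_0>0$.

Next, $\zeta_j=\E XX'$, where $X$ and $X'$ are the products over the white and black nodes, with unshared labels integrated out. Let $\beta$ list the labels on wires of $R$, and $\alpha$ the other shared labels. If $\zeta_j>0$, Lemma \ref{lem:trace} with $L=2$ gives a non-zero function $\Psi$ of the labels on the free legs of $P$. Now $\zeta_{j+1}=\E\Phi^2$, where $\Phi$ is the product over $P$, integrated over all labels it does not share with the other copy of $P$. The arguments of $\Phi$ are those of $\Psi$, together with some labels that occur at only one node of $P$. Integrating out the latter gives $\Psi$. So $\Phi\neq0$ and $\zeta_{j+1}>0$.

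\emph{Condition (c).} Given $G$ on a vertex set $V$, let $w(z,x)$, for $z\in V^{B'}$ and $x\in V^Y$, now be the average of $1_G$ over the coordinates in $B$. Put $U(x,y)=\E_zw(z,x)w(z,y)$. This is symmetric in $x$ and $y$, and
\[\E U\geq\delta(G)^2,\qquad\E U^2=t_{A_0}(G),\qquad t_{A_j}(G)=\E\prod_{\text{gates}}U,\]
where the variables in the last expression are the light and heavy wires.

Let $\mu$ have density $U/\E U$. We construct distributions $\nu_j$ on these variables, with marginal $\mu$ at every gate and $\KL(\nu_j)\leq8^j\KL(\mu)$. Take $\nu_0=\mu$. Divide the gates of $P$ into four groups: the second class of layer $0$, the first class of layer $0$, the second class of layer $1$, and the first class of layer $1$. Give the wires and free legs at each group the corresponding marginal of $\nu_j$. By (iv), only consecutive groups share variables, and their marginals agree there. Glue the four groups in order, and then glue two copies of the result along the free legs of $P$. By \eqref{eq:glue}, $\KL(\nu_{j+1})\leq8\KL(\nu_j)$.

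Since $A$ has $|A|/2$ gates, Lemma \ref{lem:entropy} gives
\[t_A(G)\,t_{A_0}(G)^{8^n}\geq(\E U)^{|A|/2+2\cdot8^n}\geq\delta(G)^{|A|+4\cdot8^n},\]
which is (c).

The resulting test has $2(4^{n+1}+4\cdot8^n)\leq16\cdot8^n\leq128r^3$ edges.
\end{proof}

\section{Conclusion}

Theorem \ref{thm:main} determines $s_p(\I)$ when the members of $\I$ have equal size. For partitions it leaves a polylogarithmic factor in the exponent. We do not know whether one part of size at least $k/2$ is enough for a test of polynomial size. Our small tests are also disconnected, and the proof gives no explicit bound on the discrepancy in terms of the error in their counts.

For general $\I$ we do not know the order of $\log s_p(\I)$, and it is not governed by $\rho(\I)$ alone. Let $[k]$ be the disjoint union of sets $B$ and $Y$ of size $b\geq2$, and let $\I=\{B\}\cup\binom{Y}{b-1}$. Then $\rho(\I)=2$, but $s_p(\I)\geq2^b$. Indeed, take $F$ and $e$ as in the proof of Theorem \ref{thm:main}(1). No other edge of $F$ contains $e_Y$. So the sets $e'_Y$ which arise from an odd number of $e'\in F$ form a non-empty $b$-partite $b$-uniform hypergraph, and the wires show that each $(b-1)$-set lies in an even number of its edges. At least two vertices in its first class have non-empty links, and these links have the same property, so by induction it has at least $2^b$ edges. It would be interesting to find a parameter of $\I$ that accounts for both obstructions.

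\end{document}
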